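\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\M{{\bf M}}
\newcommand\HH{{\mathcal H}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ran{\operatorname{ran}}
\newcommand\diam{\operatorname{diam}}
\newcommand\HS{{\rm HS}}
\newenvironment{pf}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Besov Spaces and Orthonormal Wavelet Bases\\ on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every smooth compact Riemannian manifold without boundary has an orthonormal basis of band-limited, nearly exponentially localized wavelets, and that this one basis characterizes the Besov and Triebel--Lizorkin spaces for all indices. The relative bandwidth can be made as small as one likes, and the decay can have any concave rate allowed by Ingham's condition. Neither property can be improved.
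\end{abstract}

\section{Introduction}

In \cite{gm2}, Geller and Mayeli used the Laplace--Beltrami operator to build nearly tight frames on a compact Riemannian manifold, and in \cite{gm3} they proved that these frames characterize the Besov spaces. Later work produced frames which are band-limited, or tight, or (on homogeneous manifolds) both. The purpose of this article is to remove the redundancy as well. On an arbitrary compact manifold we construct a band-limited, localized \emph{orthonormal basis}, like Meyer's on $\RR^n$, which characterizes all the Besov spaces at once.

Until Section \ref{secdir}, $\M$ is a smooth, compact, connected Riemannian manifold without boundary. It has dimension $n$, geodesic distance $d$, volume measure $\mu$ and Laplace--Beltrami operator $\Delta\geq 0$. We put $D=\sqrt\Delta$. For an interval $I$, we let $\HH(I)$ be the span of the eigenfunctions of $D$ with eigenvalue in $I$.

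We first recall the result of \cite{gm3}. Fix $a>1$, and let $f(s)=s^lf_0(s)$, where $f_0$ is a Schwartz function and $\sum_{j\in\ZZ}|f(a^{2j}s)|^2$ is bounded away from $0$ for $s>0$. For each $j\in\ZZ$, cut $\M$ into sets $E^j_k$, not too small, of diameter at most $ba^{-j}$. Pick $x^j_k\in E^j_k$, and let $\overline{\varphi^j_k}$ be the kernel of $f(a^{-2j}\Delta)$ with one variable frozen at $x^j_k$. Suppose that $2l>\max(n(1/p-1)_+-\alpha,\alpha)$ and that $b$ is small enough. Then a distribution $F$ of order at most $M_0$, with $F1=0$, lies in $B_p^{\alpha q}$ exactly when the numbers $r_{j,k}=\langle F,\varphi^j_k\rangle$ satisfy
\begin{equation}\label{bnorm}
\Big(\sum_j a^{j\alpha q}\Big[\sum_k\mu(E^j_k)|r_{j,k}|^p\Big]^{q/p}\Big)^{1/q}<\infty,
\end{equation}
and this expression is an equivalent norm. Such an $F$ also has an expansion
\begin{equation}\label{expan}
F=\sum_j\sum_k\mu(E^j_k)\,r_{j,k}\,\varphi^j_k
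\end{equation}
with other coefficients satisfying (\ref{bnorm}), which are found by inverting the frame operator. The threshold for $b$ depends on $\alpha,p,q$ and $M_0$.

Our main results are Theorems \ref{basis}, \ref{main1} and \ref{main2}. To describe them, call a function $\omega$ on $[0,\infty)$ \emph{admissible} if it is concave and nondecreasing, $\omega(0)=0$, $\omega(t)\geq\sqrt t$, and
\begin{equation}\label{ingham}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty .
\end{equation}
(The lower bound is only a normalization, since one can add $\sqrt t$ to $\omega$.) For instance, $\omega(t)$ may grow like $t/\log^2t$. Given any $a>1$, any $\epsilon>0$ and any admissible $\omega$, we construct an orthonormal basis $\{\psi^j_k\}_{j\geq0}$ of $L^2(\M)$. It comes with partitions $\{E^j_k\}$ of $\M$ at scale $a^{-j}$, and for $j\geq1$ it satisfies
\[
\psi^j_k\in\HH\big((a^{j-1},(1+\epsilon)a^j]\big),\qquad
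|\nabla^m\psi^j_k(x)|\leq C_m\,a^{j(n/2+m)}e^{-\omega(a^jd(x,x^j_k))}.
\]
Put $\varphi^j_k=\mu(E^j_k)^{-1/2}\psi^j_k$. Then (\ref{bnorm}) characterizes $B_p^{\alpha q}$ among \emph{all} distributions, for \emph{all} $\alpha\in\RR$ and $0<p,q\leq\infty$. The coefficients in (\ref{expan}) are unique, and equal $\langle F,\varphi^j_k\rangle$. The corresponding statements hold for Triebel--Lizorkin spaces.

Both kinds of localization are best possible. By taking $a$ near $1$ and $\epsilon$ small, we can confine the spectrum of each wavelet to an interval $[\lambda,(1+\eta)\lambda]$, for any prescribed $\eta>0$. Proposition \ref{sharp} shows that $\eta$ cannot tend to $0$ as $\lambda\to\infty$, and that (\ref{ingham}) is necessary, on every $\M$.

Two further results come from the construction. The wavelets form a Schauder basis of $C(\M)$ whose $m$th element involves only the first $(1+\eta)m$ eigenfunctions (Corollary \ref{schauder}). If $a$ is allowed to be large, a band-limited, localized orthonormal basis exists in the much more general setting of Dirichlet spaces (Theorem \ref{dirichlet}).

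There is a price. Unlike the frame elements of \cite{gm2}, our wavelets are not given by a closed formula. Also, we do not estimate how the constants depend on $a$ and $\epsilon$.

Like \cite{gm3}, we rely on the following kernel estimate, which is Lemma 4.1 of \cite{gmcw} together with the remark after its proof. (Orientability is assumed there. One removes it by passing to a double cover.)

\begin{lemma}\label{kernel}
Let $\chi\in C_c^\infty([0,\infty))$ be constant near $0$, and let $K_\lambda$ be the kernel of $\chi(D/\lambda)$. For all integers $l,m,N\geq0$ there is a $C$ such that, for all $\lambda\geq1$,
\[
|\nabla_x^l\nabla_y^mK_\lambda(x,y)|\leq C\lambda^{n+l+m}(1+\lambda d(x,y))^{-N}.
\]
\end{lemma}

Meyer's construction depends on a lattice of translations. Without one, we face three problems.

\medskip\noindent
1. The spectral projections of $D$ are not localized, and the localized operators $\chi(D/\lambda)$ are not projections. We need a space with a localized orthonormal basis lying between $\HH([0,\lambda])$ and $\HH([0,(1+\epsilon)\lambda])$. We start from a redundant family and make it independent by adding small components from a band just above $\lambda$ (Lemma \ref{dilate}).

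\medskip\noindent
2. When $\epsilon$ is small, that band has room to correct only a small fraction of the family. We therefore cut $\M$ into cells much larger than $1/\lambda$ and diagonalize $\chi(D/\lambda)$ in each cell. Most of the resulting vectors need no correction (Proposition \ref{scaling}).

\medskip\noindent
3. The orthogonal complement of one such space in the next has a localized projection, but this does not by itself give a localized basis. We find one by an exchange argument (Lemma \ref{exchange} and Proposition \ref{wavelet}).

\subsection{Historical Comments}

On $\RR^n$, the models for this subject are the decompositions of Frazier and Jawerth \cite{FJ1} and the band-limited orthonormal wavelets of Meyer \cite{meyer}. Narcowich, Petrushev and Ward \cite{npw} characterized the Besov and Triebel--Lizorkin spaces on the sphere by band-limited tight frames. Geller and Pesenson \cite{gp} obtained such frames, and the Besov characterization, on compact homogeneous manifolds. Both constructions use the fact that products of band-limited functions are band-limited there.

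The closest results to ours are those of Coulhon, Kerkyacharian and Petrushev \cite{ckp}, Kerkyacharian and Petrushev \cite{kp}, and Bownik, Dziedziul and Kamont \cite{bdk}. In Dirichlet spaces, \cite{ckp} and \cite{kp} construct pairs of dual band-limited frames. Those of \cite{kp} decay like $\exp(-\kappa t^{\gamma})$, $\gamma<1$, and characterize both scales of spaces for all indices. In \cite{bdk} one finds Parseval frames on any Riemannian manifold, which characterize both scales when the manifold is compact. They are built in charts and are not band-limited. For recent work on nearly tight frames, see \cite{wz}.

Bases which are not band-limited have long been available. We mention the spline bases of Ciesielski and Figiel \cite{cf}, the biorthogonal wavelets of Dahmen and Schneider \cite{ds}, and the H\"older continuous orthonormal wavelets of Auscher and Hyt\"onen \cite{ah}. Each of these serves a limited range of smoothness. The diffusion wavelets of Coifman and Maggioni \cite{cm} are orthonormal, and follow the spectrum up to a prescribed precision. The recent polynomial bases of Dai and Ran \cite{dr} on spheres are uniformly bounded, and so are spread out rather than concentrated. As far as we know, no band-limited wavelet basis was available even on $S^2$.

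Polynomial Schauder bases with the degree bound of Corollary \ref{schauder} go back, on the circle, to Privalov \cite{priv}, who also showed that the bound is optimal there. For orthogonal versions on the circle and the interval, see \cite{ls} and \cite{skop}.

Several of our tools are borrowed. Lemma \ref{algebra} is a form of Jaffard's lemma \cite{jaff}. Lemma \ref{cutoff} combines Ingham's theorem \cite{ing} with the wave equation method of \cite{cgt}. The eigenvalue count in Proposition \ref{scaling} is Landau's \cite{landau}. Lemma \ref{dilate} is modeled on Naimark's dilation of a frame to a basis. Lemma \ref{exchange} adapts the device, familiar in $K$-theory, of swapping two isometries with orthogonal ranges. That a localized projection may have no localized basis is known from the theory of Wannier functions; see \cite{lt}. The maximal function arguments of Section \ref{secbes} are those of Peetre and of Frazier and Jawerth, as used in \cite{npw} and \cite{kp}.

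\section{Localized Operators}

We shall use the following standard facts.
\begin{itemize}
\item We have $\mu(B(x,r))\leq Cr^n$ for all $r>0$, and $\mu(B(x,r))\geq cr^n$ for $r\leq\max(1,\diam\M)$.
\item If $\lambda\geq1$ and $\psi\in\HH([0,\lambda])$, then Lemma \ref{kernel} and the Cauchy--Schwarz inequality give
\begin{equation}\label{bern}
\|\nabla^m\psi\|_\infty\leq C_m\lambda^{n/2+m}\|\psi\|_2 .
\end{equation}
\item Waves travel at unit speed: $1_\Omega\cos(tD)1_{\Omega'}=0$ if $|t|<d(\Omega,\Omega')$.
\item The local Weyl law \cite{horm} holds. If $\Pi_\lambda$ is the orthogonal projection onto $\HH([0,\lambda])$, then, with a constant $c_n>0$,
\begin{equation}\label{weyl}
\Pi_\lambda(x,x)=(c_n+o(1))\lambda^n\quad\mbox{as }\lambda\to\infty,\mbox{ uniformly in }x.
\end{equation}
\end{itemize}

In this section and the next, Hilbert spaces are real and $\omega$ is a fixed admissible function. By concavity, $\omega$ is subadditive and $\omega(t)/t$ is nonincreasing. By (\ref{ingham}), $\omega(t)/t\to0$. Our objects depend on a large parameter $\lambda$, and \emph{all constants are independent of $\lambda$}. We write $\rho=\lambda d$.

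\begin{definition}
An \emph{index space} is a measure space $X$ whose points have positions in $\M$, such that, for all $z\in\M$ and $t\geq0$, the set $\{x\in X:\rho(x,z)\leq t\}$ has measure at most $C(1+t)^n$. An operator $T:L^2(Y)\to L^2(X)$ between index spaces is \emph{localized} if it has a kernel satisfying
\[
|T(x,y)|\leq Ce^{-\kappa\omega(\rho(x,y))}
\]
for some constants $C,\kappa>0$.
\end{definition}

We use two kinds of index space. The first is $\M_\lambda$, which is $\M$ with the measure $\lambda^n\mu$. We identify $L^2(\M_\lambda)$ with $L^2(\M)$ through multiplication by $\lambda^{n/2}$. The second is a finite set with counting measure, in which several points may share a position. Thus a localized isometry $\ell^2(X)\to L^2(\M_\lambda)$ is the same as an orthonormal family $\{\psi_x\}_{x\in X}$ in $L^2(\M)$ with $|\psi_x|\leq C\lambda^{n/2}e^{-\kappa\omega(\rho(\cdot,x))}$. We call the $\psi_x$ its columns.

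Since $\omega(t)\geq\sqrt t$, in any index space and for any $\kappa>0$ we have
\begin{equation}\label{tail}
\sup_z\int_{\rho(x,z)\geq R}e^{-\kappa\omega(\rho(x,z))}\,dx\leq C_\kappa e^{-\kappa\sqrt R/2}\qquad(R\geq0).
\end{equation}

\begin{lemma}\label{algebra}
(a) Localized operators are uniformly bounded. Their sums, products and adjoints are localized.\\
(b) If $N$ is localized on $L^2(X)$, $\|N\|\leq r$ for a constant $r<1$, and $|b_m|\leq1$, then $\sum_{m\geq1}b_mN^m$ is localized.\\
(c) If $T:\ell^2(X)\to L^2(Y)$ is localized and $\|Tv\|\geq c\|v\|$ for all $v$, then $T(T^*T)^{-1/2}$ is a localized isometry with the same range as $T$.
\end{lemma}

\begin{pf}
Boundedness follows from (\ref{tail}) and Schur's test. By subadditivity and (\ref{tail}),
\begin{equation}\label{conv}
\int e^{-\kappa\omega(\rho(x,z))}e^{-\kappa\omega(\rho(z,y))/2}\,dz\leq Ce^{-\kappa\omega(\rho(x,y))/2},
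\end{equation}
and (a) follows.

For (b), we may assume $r\geq1/2$. By (\ref{conv}) and induction, $|N^m(x,y)|\leq K^me^{-\kappa\omega(\rho(x,y))/2}$ for some constant $K$. For $m\geq2$ we also have
\[
|N^m(x,y)|\leq\|N(x,\cdot)\|_2\,\|N\|^{m-2}\,\|N(\cdot,y)\|_2\leq Cr^m .
\]
Choose $\theta\in(0,1)$ with $K^\theta r^{1-\theta}<1$. Then $|N^m(x,y)|\leq C(K^\theta r^{1-\theta})^me^{-\theta\kappa\omega(\rho(x,y))/2}$, and we may sum in $m$.

For (c), multiply $T$ by a constant so that $\|T\|\leq1$. Then apply (b) to $N=I-T^*T$ and the binomial series for $(I-N)^{-1/2}$.
\end{pf}

\begin{lemma}\label{cutoff}
Let $I\subset[0,\infty)$ be a compact interval of positive length, and let $\eta>0$. There is a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $I$ and to $0$ at distance $\geq\eta$ from $I$, such that $\chi(D/\lambda)$ is localized on $L^2(\M_\lambda)$.
\end{lemma}

\begin{pf}
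If $0\notin I$, we may assume $\eta<\min I$. Since $\omega(t)/t$ decreases to $0$ and (\ref{ingham}) holds, Ingham's theorem \cite{ing} provides a nonzero continuous $g$, supported in $(-\eta/2,\eta/2)$, with $|\hat g(t)|\leq Ce^{-\omega(|t|)}$. Normalize $|g(s)|^2+|g(-s)|^2$ to have integral $1$, and convolve it with the indicator function of the $\eta/2$-neighborhood of $I\cup(-I)$. The result $\chi$ is even, smooth and constant near $0$, and it takes the required values. As in (\ref{conv}), $|\hat\chi(t)|\leq Ce^{-\omega(|t|)/2}$. Now
\[
\chi(D/\lambda)=\frac1{2\pi}\int\hat\chi(t)\cos(tD/\lambda)\,dt,
\]
so finite propagation speed gives
\begin{equation}\label{offdiag}
\|1_\Omega\,\chi(D/\lambda)1_{\Omega'}\|\leq Ce^{-\omega(\rho(\Omega,\Omega'))/4}.
\end{equation}

Let $k$ be the kernel of $\chi(D/\lambda)$ on $\M_\lambda$. By Lemma \ref{kernel}, there is a $C_0$ such that $|k|\leq C_0$ and $k$ is $C_0$-Lipschitz in each variable with respect to $\rho$. Put $h=|k(x,y)|$, and let $\Omega,\Omega'$ be the $\rho$-balls of radius $h/(4C_0)\leq1/4$ about $x$ and $y$. On $\Omega\times\Omega'$, the kernel has one sign and $|k|\geq h/2$. Testing on indicator functions, we find that the left side of (\ref{offdiag}) is at least $ch^{n+1}$. Hence $h^{n+1}\leq Ce^{-\omega(\rho(x,y))/4}$.
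\end{pf}

Next we cut $\M$ into cells. Let $L$ be large, and let $\lambda\geq4L/r_0$, where $r_0$ is the injectivity radius. Choose a maximal set of points $z_1,z_2,\ldots$ whose mutual $\rho$-distances are at least $L$. Put $x$ in $\Omega_i$ if $\rho(x,z_i)<L/2$. If there is no such $i$, put $x$ in $\Omega_i$ for the first $i$ with $\rho(x,z_i)<L$. The \emph{cells} $\Omega_i$ partition $\M$, and
\[
|\Omega_i|:=\lambda^n\mu(\Omega_i)
\]
is comparable to $L^n$. Call $i$ and $i'$ \emph{neighbors} if $\rho(z_i,z_{i'})\leq3L$. Each $i$ has at most $m_0$ neighbors, where $m_0$ depends only on $\M$.

For an index space $X$, let $X^{(i)}$ be the set of its points with position in $\Omega_i$, and let $1_i$ be multiplication by the indicator function of $X^{(i)}$. An operator $Z$ is \emph{cell-diagonal} if $1_iZ=Z1_i$ for all $i$. Through the proof of Proposition \ref{wavelet}, the symbol $o(\cdot)$ refers to $L\to\infty$, uniformly in $i$ and in $\lambda\geq4L/r_0$. This includes the error in (\ref{weyl}).

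\begin{lemma}\label{cells}
Let $T:L^2(Y)\to L^2(X)$ be localized, where each of $X,Y$ is finite or is $\M_\lambda$. Suppose that the constants for $T$, $X$ and $Y$ do not depend on $L$. Then:\\
(a) The Hilbert--Schmidt norms satisfy $\|(I-1_i)T1_i\|_{\HS}^2+\|1_iT(I-1_i)\|_{\HS}^2=o(L^n)$.\\
(b) If $S=TZ+S_0$, where $Z$ and $S_0$ are cell-diagonal and $\|Z\|\leq1$, then
\[
\|S\|\leq m_0\max_i\|S1_i\|+o(1),
\]
uniformly in $Z$ and $S_0$.
\end{lemma}

\begin{pf}
For (a), it is enough to treat the first term, since we may take adjoints. The set $Y^{(i)}$ has measure $O(L^n)$. For $y\in Y^{(i)}$, the integral of $|T(x,y)|^2$ over $x\notin X^{(i)}$ is $O(1)$ by (\ref{tail}). It is $o(1)$ unless $\rho(y,y')<\sqrt L$ for some $y'\in\M\setminus\Omega_i$. So we need only show that these exceptional $y$ have measure $o(L^n)$.

The cell containing a point is determined by which of the $\rho$-balls with centers $z_{i'}$ and radii $r\in\{L/2,L\}$ contain it. One of these balls therefore contains exactly one of $y,y'$. Then $|\rho(y,z_{i'})-r|\leq\sqrt L$, and $i'$ is a neighbor of $i$. Thus the exceptional $y$ lie in $2m_0$ shells. In polar coordinates, each shell has measure $O(L^{n-1/2})$ in $\M_\lambda$. The same bound holds if $Y$ is finite. Indeed, the unit $\rho$-balls about the points of $Y$ have bounded overlap, so the number of points of $Y$ in a set is at most a constant times the $\M_\lambda$-measure of its unit neighborhood.

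For (b), let $T'$ be the sum of the blocks $1_iT1_{i'}$ over all pairs which are not neighbors. Its kernel vanishes where $\rho<L$, so $\|T'\|=o(1)$ by (\ref{tail}) and Schur's test. The operator $S-T'Z$ is the sum of the blocks $1_iS1_{i'}$ over neighboring pairs. It has at most $m_0$ blocks in each row and column, so its norm is at most $m_0\max_i\|S1_i\|$.
\end{pf}

\section{Constructing the Basis}

If $Z_1$ and $Z_2$ have the same target, we write $[Z_1,Z_2]$ for the operator $(v_1,v_2)\mapsto Z_1v_1+Z_2v_2$. We fix
\[
\tau=(8m_0)^{-2}.
\]
In Lemma \ref{cells}(b), the bounds $\|S1_i\|^2\leq\tau$ then imply $\|S\|\leq1/4$ once $L$ is large. It is important that $\tau$ depends only on $\M$.

\begin{lemma}\label{dilate}
Let $A=\chi(D/\lambda)$ and $G=g(D/\lambda)$ be localized. Suppose that $\chi$ and $g$ are real and vanish outside $[0,\Lambda]$, that $|\chi|\leq1$, that $\chi=1$ on $[0,1]$, and that $\chi g=0$. Let $X=X_1\sqcup X_2$, and let
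\[
Z=[Z_1,Z_2]:\ell^2(X_1)\oplus\ell^2(X_2)\to L^2(\M_\lambda),\qquad Z_3:\ell^2(X_2)\to L^2(\M_\lambda)
\]
be localized isometries such that
\begin{equation}\label{three}
\|(I-A)Z_1\|\leq\tfrac14,\qquad\|A(I-ZZ^*)\|\leq\tfrac14,\qquad\|(I-G)Z_3\|\leq\tfrac14 .
\end{equation}
Then there is a localized isometry $\Phi:\ell^2(X)\to L^2(\M_\lambda)$ with
\[
\HH([0,\lambda])\subseteq\ran\Phi\subseteq\HH([0,\Lambda\lambda]).
\]
\end{lemma}

\begin{pf}
For $v=(v_1,v_2)$, put
\[
Tv=AZ_1v_1+AZ_2v_2+\tfrac15GZ_3v_2 .
\]
The ranges of $A$ and $G$ are orthogonal, so $\|Tv\|\geq\frac3{20}\|v_2\|$ and $\|Tv\|\geq\frac34\|v_1\|-\|v_2\|$. Thus $T$ is localized and bounded below. The operator
\[
N=A-TZ^*=A(I-ZZ^*)-\tfrac15GZ_3Z_2^*
\]
is localized, and $\|N\|\leq\frac14+\frac15\cdot\frac54=\frac12$. By Lemma \ref{algebra}(b), $T_1=(I-N)^{-1}T$ is localized, and it too is bounded below.

Both $T$ and $N$ have range in $\HH([0,\Lambda\lambda])$, and hence so does $T_1$. If $F\in\HH([0,\lambda])$, then $AF=F$, so $(I-N)F=TZ^*F$. That is, $F=T_1Z^*F\in\ran T_1$. Now apply Lemma \ref{algebra}(c) to $T_1$.
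\end{pf}

\begin{proposition}\label{scaling}
Fix $0<\epsilon\leq1$. For all large $\lambda$ there are a finite index space $X$ and a localized isometry $\Phi_\lambda:\ell^2(X)\to L^2(\M_\lambda)$ whose range $V(\lambda)$ satisfies
\begin{equation}\label{sandwich}
\HH([0,\lambda])\subseteq V(\lambda)\subseteq\HH([0,(1+\epsilon)\lambda]).
\end{equation}
\end{proposition}

\begin{pf}
We shall choose first $\eta\in(0,\epsilon/6)$ and then $L$. By Lemma \ref{cutoff}, take $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$. Take $g$ equal to $1$ on $[1+2\eta,1+\epsilon-\eta]$ and to $0$ outside $(1+\eta,1+\epsilon)$. Put $A=\chi(D/\lambda)$ and $G=g(D/\lambda)$, and let
\[
A_i=1_iA1_i,\qquad G_i=1_iG1_i .
\]
These are positive contractions of finite rank. We have
\[
\tr(A_i-A_i^2)=\tr\big(1_i(A-A^2)1_i\big)+\|(I-1_i)A1_i\|_{\HS}^2,
\]
and likewise for $G_i$. The functions $\chi-\chi^2$ and $g-g^2$ take values in $[0,1]$, and each vanishes outside at most two intervals of length $\eta$ in $[1,2]$. By (\ref{weyl}) and Lemma \ref{cells}(a), there is a $C_1$, depending only on $n$, such that
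\[
\tr(A_i-A_i^2),\ \tr(G_i-G_i^2)\leq(C_1\eta+o(1))|\Omega_i|,\qquad
\tr G_i\geq(c_n\epsilon/2-o(1))|\Omega_i| .
\]

Since $t(1-t)\geq\tau/2$ on $(\tau,1-\tau)$, the number of eigenvalues of $A_i$ in that interval is at most
\begin{equation}\label{need}
(2C_1\eta/\tau+o(1))|\Omega_i| .
\end{equation}
Since $t\leq t(1-t)/\tau$ on $[0,1-\tau)$, the number of eigenvalues of $G_i$ in $[1-\tau,1]$ is at least
\begin{equation}\label{room}
\tr G_i-\tau^{-1}\tr(G_i-G_i^2)\geq(c_n\epsilon/2-C_1\eta/\tau-o(1))|\Omega_i| .
\end{equation}
Fix $\eta$ with $3C_1\eta/\tau\leq c_n\epsilon/4$. For large $L$, the right side of (\ref{room}) then exceeds (\ref{need}).

We now choose orthonormal eigenfunctions in each cell, and give them the position $z_i$. The columns of $Z_1$ are those of the $A_i$ with eigenvalue in $[1-\tau,1]$. The columns of $Z_2$ are those of the $A_i$ with eigenvalue in $(\tau,1-\tau)$. The columns of $Z_3$ are eigenfunctions of the $G_i$ with eigenvalue in $[1-\tau,1]$, as many in each cell as $Z_2$ has. Then $Z=[Z_1,Z_2]$ and $Z_3$ are cell-diagonal isometries.

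Let $u$ be supported in $\Omega_i$. If $u\in\ran Z_1$, then
\[
\|(I-A)u\|^2\leq\langle(I-A)u,u\rangle=\langle(I-A_i)u,u\rangle\leq\tau\|u\|^2 .
\]
In the same way, $\|(I-G)u\|^2\leq\tau\|u\|^2$ if $u\in\ran Z_3$, and $\|Au\|^2\leq\langle A_iu,u\rangle\leq\tau\|u\|^2$ if $u\perp\ran Z$. Lemma \ref{cells}(b), with $T=\pm A$ or $T=-G$, now gives (\ref{three}) for large $L$. We fix such an $L$.

Each cell contributes at most $\tau^{-1}\tr A_i\leq CL^n$ columns to $Z$, so the columns are labeled by an index space $X$. A column $u$ of $Z$ is supported in its cell, and $u=t^{-1}1_iAu$ with $t>\tau$. By the Cauchy--Schwarz inequality, $|u|\leq C/\tau$ on $\M_\lambda$. The same holds for the columns of $Z_3$. Since $L$ is now fixed, $Z$ and $Z_3$ are localized, and Lemma \ref{dilate} applies.
\end{pf}

We turn to orthogonal complements. In the next lemma we are given an orthonormal system $U$ and an orthonormal basis $R$. One part of $U$ is close to part of $R$, and the rest of $U$ is nearly orthogonal to another part of $R$ of the same size. This is enough to complete $U$.

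\begin{lemma}\label{exchange}
Let $U=[U_1,U_2]:\ell^2(X_1)\oplus\ell^2(X_2)\to\ell^2(Y)$ be a localized isometry. Let
\[
R=[R_1,R_2,R_3]:\ell^2(X_1)\oplus\ell^2(X_2)\oplus\ell^2(X_3)\to\ell^2(Y)
\]
be localized and unitary. Suppose that
\begin{equation}\label{two}
\|U_1-R_1\|\leq\tfrac14,\qquad\|U_2^*R_2\|\leq\tfrac14 .
\end{equation}
Then there is a localized isometry $W:\ell^2(X_3)\to\ell^2(Y)$ with range $(\ran U)^\perp$.
\end{lemma}

\begin{pf}
Put $J=U_2^*R_3$, which is a contraction, and
\[
W_0=R_3-U_2J+R_2J,\qquad W_1=(I-UU^*)W_0 .
\]
These are localized. By Lemma \ref{algebra}(c), it suffices to show that $W_1$ is bounded below and has range $(\ran U)^\perp$.

We have $\|R_3v-U_2Jv\|^2=\|v\|^2-\|Jv\|^2$ and $R_2^*R_3=0$. Hence
\[
\|W_0v\|^2=\|v\|^2-2\langle U_2Jv,R_2Jv\rangle\geq\tfrac12\|v\|^2 .
\]
Also
\[
U_1^*W_0=(U_1-R_1)^*(R_3+R_2J),\qquad U_2^*W_0=U_2^*R_2J,
\]
so $\|U^*W_0v\|^2\leq(\frac2{16}+\frac1{16})\|v\|^2$. Thus $\|W_1v\|^2\geq\frac5{16}\|v\|^2$.

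The range of $W_1$ is therefore a closed subspace of $(\ran U)^\perp$. Suppose that $w$ is orthogonal to both $\ran U$ and $\ran W_1$; we must show that $w=0$. Put $w_s=R_s^*w$ for $s=1,2,3$. Then $w_1=(R_1-U_1)^*w$, so $\|w_1\|\leq\frac14\|w\|$. From $W_0^*w=0$ we get $w_3=-J^*w_2$, and then $U_2^*w=0$ reads
\[
JJ^*w_2=U_2^*R_1w_1+U_2^*R_2w_2 .
\]
Here $\|U_2^*R_1\|=\|U_2^*(R_1-U_1)\|\leq\frac14$, and so
\[
JJ^*=I-U_2^*R_1R_1^*U_2-U_2^*R_2R_2^*U_2\geq\tfrac78I .
\]
It follows that $\frac58\|w_2\|\leq\frac14\|w_1\|$. Altogether $\|w_3\|\leq\|w_2\|\leq\|w_1\|\leq\frac14\|w\|$. As $R$ is unitary, this forces $w=0$.
\end{pf}

\begin{proposition}\label{wavelet}
Fix $0<\epsilon\leq1$ and $a>1+\epsilon$, and let $V(\lambda)$ be as in Proposition \ref{scaling}. There is an $L$ such that, for all large $\lambda$, the space $V(\lambda)\ominus V(\lambda/a)$ is the range of a localized isometry $\ell^2(X_3)\to L^2(\M_\lambda)$, where $c|\Omega_i|\leq\#X_3^{(i)}\leq C|\Omega_i|$ for every cell.
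\end{proposition}

\begin{pf}
Write $\Phi=\Phi_\lambda$, with index space $Y$, and $\Phi'=\Phi_{\lambda/a}$, with index space $X$. Since $\omega(t/a)\geq\omega(t)/a$, we may regard $\Phi'$ too as a localized isometry into $L^2(\M_\lambda)$. By (\ref{sandwich}), $V(\lambda/a)\subseteq V(\lambda)$. Hence
\[
U=\Phi^*\Phi':\ell^2(X)\to\ell^2(Y)
\]
is a localized isometry, and $\Phi$ maps $(\ran U)^\perp$ onto $V(\lambda)\ominus V(\lambda/a)$. The constants for $\Phi,\Phi',U,X,Y$ are now fixed. We take a new system of cells, with a new parameter $L$, and prepare to use Lemma \ref{exchange}.

First we count points. By Lemma \ref{cells}(a),
\[
\#Y^{(i)}=\|\Phi1_i\|_{\HS}^2=\|1_i\Phi\|_{\HS}^2+o(L^n)=\tr(1_i\Phi\Phi^*1_i)+o(L^n),
\]
and similarly for $X$ and $\Phi'$. We have $\Phi\Phi^*\geq\Pi_\lambda$ and $\Phi'\Phi'^*\leq\Pi_{(1+\epsilon)\lambda/a}$. Since $(1+\epsilon)/a<1$, (\ref{weyl}) shows that, for large $L$,
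\begin{equation}\label{excess}
\#Y^{(i)}-\#X^{(i)}\geq c|\Omega_i|,
\end{equation}
with $c>0$ independent of $L$.

Next consider the block $U^{(i)}=1_iU1_i:\ell^2(X^{(i)})\to\ell^2(Y^{(i)})$. Its $\#X^{(i)}$ singular values $s$ lie in $[0,1]$, and
\[
\sum(1-s^2)=\|(I-1_i)U1_i\|_{\HS}^2=o(L^n).
\]
Call $s$ \emph{good} if $s\geq1-\tau/2$, and \emph{bad} otherwise. Each cell has $o(L^n)$ bad values. Let $O_1$ and $O_2$ have as columns the right singular vectors of all the blocks, for the good and the bad values respectively. Let $R_1$ have as columns the left singular vectors for the good values. Here and below, vectors from the $i$th cell are given the position $z_i$. Put $U_1=UO_1$ and $U_2=UO_2$. Then $[U_1,U_2]$ is an isometry with the same range as $U$. If $v=1_iv$, then
\begin{equation}\label{close}
\|(U_1-R_1)v\|^2=2\|v\|^2-2\langle U^{(i)}O_1v,R_1v\rangle\leq\tau\|v\|^2 .
\end{equation}

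Now let $\mathcal K_i=\ell^2(Y^{(i)})\ominus\ran U^{(i)}$. This space is orthogonal to $\ran R_1$, and by (\ref{excess}) its dimension is at least $c|\Omega_i|$. On $\mathcal K_i$ the operator $U^*$ agrees with $(I-1_i)U^*1_i$, whose squared Hilbert--Schmidt norm is $o(L^n)$. So $\mathcal K_i$ has a subspace of codimension $o(L^n)$ on which
\begin{equation}\label{far}
\|U^*w\|^2\leq\tau\|w\|^2 .
\end{equation}
For large $L$, the dimension of this subspace exceeds the number of bad values in the cell. Choose orthonormal vectors in it, one for each bad value, and let these be the columns of $R_2$. In each cell, complete the columns of $R_1$ and $R_2$ to an orthonormal basis of $\ell^2(Y^{(i)})$. The added vectors, $\#Y^{(i)}-\#X^{(i)}$ in number, are the columns of $R_3$.

Apply Lemma \ref{cells}(b) to $UO_1-R_1$ and to $U^*R_2$. By (\ref{close}) and (\ref{far}), both have norm at most $1/4$ if $L$ is large, and this gives (\ref{two}). Fix such an $L$. Cell-diagonal contractions between finite index spaces are then localized, so $[U_1,U_2]$ and $[R_1,R_2,R_3]$ are localized. With $W$ from Lemma \ref{exchange}, the required isometry is $\Phi W$.
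\end{pf}

\begin{theorem}\label{basis}
Let $a>1$ and $\epsilon>0$, and let $\omega$ be admissible. Then $L^2(\M)$ has a real orthonormal basis $\{\psi^j_k:j\geq0,\ 1\leq k\leq{\cal N}_j\}$, with $\psi^0_1$ constant, which has the following properties.
\begin{itemize}
\item[(i)] $\psi^j_k\in\HH(I_j)$, where $I_0=[0,1]$, and $I_j=(a^{j-1},(1+\epsilon)a^j]$ for $j\geq1$.
\item[(ii)] ${\cal N}_j>0$ for all but finitely many $j$. When ${\cal N}_j>0$, the manifold is a disjoint union of measurable sets $E^j_k$, $1\leq k\leq{\cal N}_j$, with
\[
\diam E^j_k\leq Ca^{-j},\qquad ca^{-jn}\leq\mu(E^j_k)\leq Ca^{-jn}.
\]
\item[(iii)] For each $m\geq0$ there is a $C_m$ such that, for all $j,k$, all $x^j_k\in E^j_k$ and all $x\in\M$,
\[
|\nabla^m\psi^j_k(x)|\leq C_m\,a^{j(n/2+m)}e^{-\omega(a^jd(x,x^j_k))}.
\]
\end{itemize}
\end{theorem}

\begin{pf}
We may decrease $\epsilon$ so that $\epsilon\leq1$ and $1+\epsilon<a$. It is also enough to prove (iii) with $\kappa\omega$ in place of $\omega$, for some $\kappa>0$. To see this, use dominated convergence to choose $s_i>0$ with $\int_1^\infty\min(\omega(t),s_it)t^{-2}dt\leq2^{-i}$, and put
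\[
\omega_1(t)=\omega(t)+\sum_{i\geq1}\min(\omega(t),s_it).
\]
Then $\omega_1$ is admissible. Each term of the sum equals $\omega(t)$ for large $t$, so $\omega_1/\omega\to\infty$ at infinity. Hence $e^{-\kappa\omega_1}\leq C_\kappa e^{-\omega}$, and the weaker statement for $\omega_1$ gives (iii) for $\omega$.

Let $j_0\geq1$ be so large that Propositions \ref{scaling} and \ref{wavelet} apply for $\lambda\geq a^{j_0}$. Put $V_{-1}=0$, $V_j=\HH([0,a^j])$ for $0\leq j<j_0$, and $V_j=V(a^j)$ for $j\geq j_0$. By (\ref{sandwich}), these spaces increase, their union is dense, and $V_j\ominus V_{j-1}\subseteq\HH(I_j)$. We shall take $\{\psi^j_k\}_k$ to be an orthonormal basis of $V_j\ominus V_{j-1}$. This gives an orthonormal basis of $L^2(\M)$ satisfying (i).

For $j<j_0$, use the eigenfunctions in their natural order. For $j=j_0$, use any real orthonormal basis. At each of these levels with ${\cal N}_j>0$, cut $\M$ into ${\cal N}_j$ sets of equal measure. Only finitely many smooth functions are involved, so they affect only the constants.

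For $j>j_0$, use the columns given by Proposition \ref{wavelet} with $\lambda=a^j$. Cut each cell $\Omega_i$ into $\#X_3^{(i)}$ sets of equal measure, one for each column belonging to that cell. This gives (ii). Since $\rho(x^j_k,z_i)<L$ and $\omega$ is subadditive, it also gives (iii) for $m=0$, with exponent $\kappa\omega$. For $m\geq1$, work in normal coordinates about $x$, dilated by $a^j$. On the unit ball, apply the interpolation inequality
\[
\|h\|_{C^m}\leq C_m\|h\|_\infty^{1/2}\|h\|_{C^{2m}}^{1/2}
\]
to $h=a^{-jn/2}\psi^j_k$. The last factor is bounded by (\ref{bern}). This gives (iii) for every $m$, with exponent $\kappa\omega/2$.
\end{pf}

\begin{corollary}\label{schauder}
Let $u_1,u_2,\ldots$ be a real orthonormal basis of eigenfunctions of $\Delta$, in order of increasing eigenvalue, and let $\eta>0$. There is an orthonormal system $e_1,e_2,\ldots$ which is a Schauder basis of $C(\M)$ and of every $L^p(\M)$, $1\leq p<\infty$, and which satisfies
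\[
e_m\in\operatorname{span}\{u_i:m/(1+\eta)\leq i\leq(1+\eta)m\}\quad\mbox{for all }m .
\]
\end{corollary}

\begin{pf}
Choose $a$ and $\epsilon$ with $(a(1+\epsilon))^n<1+\eta$, and list the $\psi^j_k$ level by level. Let $N(\lambda)=\dim\HH([0,\lambda])$. By (\ref{weyl}), we can take $j_0$ so large that $N((1+\epsilon)a^j)\leq(1+\eta)N(a^{j-1})$ for $j\geq j_0$. Below level $j_0$ we have $e_m=u_m$. At a level $j\geq j_0$, both $m$ and the indices of the $u_i$ occurring in $e_m$ lie in $(N(a^{j-1}),N((1+\epsilon)a^j)]$. This proves the inclusion.

Apart from finitely many, each partial sum operator is the projection onto some $V(a^{j-1})$ plus the projection onto the span of some of the $\psi^j_k$. Both projections are localized at scale $\lambda=a^j$, by Lemma \ref{algebra}(a). By (\ref{tail}), the partial sum operators are uniformly bounded on $C(\M)$ and on $L^p(\M)$. They converge to the identity on finite combinations of eigenfunctions, and these are dense.
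\end{pf}

\section{Besov Spaces}\label{secbes}

Let $\alpha\in\RR$ and $0<p,q\leq\infty$. The Besov spaces $B_p^{\alpha q}$ and, for $p<\infty$, the Triebel--Lizorkin spaces $F_p^{\alpha q}$ on $\M$ are defined from those on $\RR^n$ by a finite atlas and a partition of unity; see \cite{trieb}, \cite{gm3}.

Choose a real $\beta\in C_c^\infty((1/2,4))$, and a real $\beta_0\in C_c^\infty([0,4))$ equal to $1$ near $0$, so that $\sum_{\nu\geq0}\beta_\nu^2=1$, where $\beta_\nu(s)=\beta(2^{-\nu}s)$ for $\nu\geq1$. Write $g_\nu=\beta_\nu(D)F$. Seeger and Sogge \cite{SS} proved that, for $F\in C^\infty(\M)$,
\begin{equation}\label{ss}
\|F\|_{B_p^{\alpha q}}\sim\|(2^{\nu\alpha}g_\nu)\|_{\ell^q(L^p)},\qquad
\|F\|_{F_p^{\alpha q}}\sim\|(2^{\nu\alpha}g_\nu)\|_{L^p(\ell^q)} .
\end{equation}

Fix a basis as in Theorem \ref{basis}, and put $\varphi^j_k=\mu(E^j_k)^{-1/2}\psi^j_k$. For a sequence $r=(r_{j,k})$, define the step functions $r^j=\sum_k|r_{j,k}|1_{E^j_k}$, and set
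\[
\|r\|_{b_p^{\alpha q}}=\|(a^{j\alpha}r^j)\|_{\ell^q(L^p)},\qquad
\|r\|_{f_p^{\alpha q}}=\|(a^{j\alpha}r^j)\|_{L^p(\ell^q)} .
\]
The first of these is the expression in (\ref{bnorm}), summed over $j\geq0$.

If $h\in C^\infty(\M)$, then (i) gives $|\langle h,\psi^j_k\rangle|\leq C_Na^{-jN}$ for every $N$. By (ii) and (iii), the expansion of $h$ converges in $C^\infty$. Consequently every distribution $F$ satisfies (\ref{expan}) with $r_{j,k}=\langle F,\varphi^j_k\rangle$, in the sense of distributions. Conversely, if $|r_{j,k}|\leq Ca^{jN}$ for some $N$, then the series (\ref{expan}) converges to a distribution $F$, and $\langle F,\varphi^j_k\rangle=r_{j,k}$ by orthonormality.

Let ${\cal M}$ be the Hardy--Littlewood maximal operator, and put ${\cal M}_th=({\cal M}|h|^t)^{1/t}$. Summing over dyadic annuli gives
\begin{equation}\label{maxi}
\lambda^n\int|h(y)|^t(1+\lambda d(x,y))^{-n-1}d\mu(y)\leq C({\cal M}_th(x))^t .
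\end{equation}
Write $j\approx\nu$ if $I_j$ meets the support of $\beta_\nu$. In that case $a^j$ and $2^\nu$ are comparable. In particular, each $j$ is related to boundedly many $\nu$, and each $\nu$ to boundedly many $j$.

\begin{lemma}\label{compare}
Let $0<t\leq1$. There is a $C$ such that, for every distribution $F$, with $r_{j,k}=\langle F,\varphi^j_k\rangle$,
\[
r^j\leq C\sum_{\nu:\,j\approx\nu}{\cal M}_tg_\nu,\qquad
|g_\nu|\leq C\sum_{j:\,j\approx\nu}{\cal M}_tr^j .
\]
\end{lemma}

\begin{pf}
We have $\beta_\nu(D)\varphi^j_k=0$ unless $j\approx\nu$. If $j\approx\nu$, then Lemma \ref{kernel}, (ii) and (iii) give, for every $N'$,
\begin{equation}\label{mol}
|\beta_\nu(D)\varphi^j_k(y)|\leq C_{N'}a^{jn}(1+a^jd(x,y))^{-N'}\quad\mbox{for all }x\in E^j_k .
\end{equation}
Put $N=(n+1)/t$ and $g_\nu^*(x)=\sup_y|g_\nu(y)|(1+2^\nu d(x,y))^{-N}$. This is finite, because $g_\nu$ is smooth. Since $r_{j,k}=\sum_\nu\langle g_\nu,\beta_\nu(D)\varphi^j_k\rangle$, the estimate (\ref{mol}) with $N'=N+n+1$ shows that $r^j\leq C\sum_{\nu:\,j\approx\nu}g_\nu^*$.

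Now $g_\nu=\chi(2^{-\nu}D)g_\nu$ for a fixed smooth cutoff $\chi$ equal to $1$ on $[0,4]$. By Lemma \ref{kernel}, the triangle inequality and (\ref{maxi}),
\[
g_\nu^*(x)\leq C2^{\nu n}\int|g_\nu(z)|(1+2^\nu d(x,z))^{-N}d\mu(z)
\leq Cg_\nu^*(x)^{1-t}({\cal M}_tg_\nu(x))^t .
\]
Thus $g_\nu^*\leq C{\cal M}_tg_\nu$, and the first inequality follows.

For the second, apply $\beta_\nu(D)$ to (\ref{expan}) to get
\[
g_\nu=\sum_{j:\,j\approx\nu}\sum_k\mu(E^j_k)\,r_{j,k}\,\beta_\nu(D)\varphi^j_k .
\]
By the $t$-triangle inequality, (\ref{mol}) with $N'=N$, and (ii),
\begin{align*}
|g_\nu(y)|^t&\leq C\sum_{j:\,j\approx\nu}\sum_k|r_{j,k}|^t\inf_{x\in E^j_k}(1+a^jd(x,y))^{-n-1}\\
&\leq C\sum_{j:\,j\approx\nu}a^{jn}\int r^j(x)^t(1+a^jd(x,y))^{-n-1}d\mu(x).
\end{align*}
Now use (\ref{maxi}).
\end{pf}

\begin{theorem}\label{main1}
Fix a basis as in Theorem \ref{basis}. For all $\alpha\in\RR$ and $0<p,q\leq\infty$ there is a $C$ with the following property. If $F$ is any distribution on $\M$ and $r_{j,k}=\langle F,\varphi^j_k\rangle$, then $F\in B_p^{\alpha q}$ if and only if $\|r\|_{b_p^{\alpha q}}<\infty$, and
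\[
C^{-1}\|F\|_{B_p^{\alpha q}}\leq
\Big(\sum_{j=0}^\infty a^{j\alpha q}\Big[\sum_k\mu(E^j_k)|\langle F,\varphi^j_k\rangle|^p\Big]^{q/p}\Big)^{1/q}
\leq C\|F\|_{B_p^{\alpha q}} .
\]
If $p<\infty$, the same holds for $F_p^{\alpha q}$ and $\|r\|_{f_p^{\alpha q}}$.
\end{theorem}

\begin{pf}
We treat the two scales together. Let $\|F\|$ be the quasi-norm of the space, $\|F\|_*$ the corresponding right side in (\ref{ss}), and $\|r\|$ the sequence quasi-norm. Any of these may be infinite.

Take $t<\min(1,p,q)$. Then ${\cal M}_t$ is bounded on $L^p$. For $p<\infty$ it is also bounded on $L^p(\ell^q)$, by the Fefferman--Stein inequality (see \cite{gly} for doubling spaces). So Lemma \ref{compare} gives
\begin{equation}\label{star}
\|F\|_*\sim\|r\|\quad\mbox{for every distribution }F .
\end{equation}

It remains to extend (\ref{ss}) from smooth functions to distributions. By Fatou's lemma, both $\|\cdot\|$ and $\|\cdot\|_*$ are lower semicontinuous along convergent sequences of distributions. If $\|F\|<\infty$, then $F$ is a distributional limit of smooth $F_m$ with $\|F_m\|\leq C\|F\|$. (In each chart, truncate the Euclidean Littlewood--Paley series and multiply by a cutoff.) Hence $\|F\|_*\leq C\|F\|$.

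In the other direction, let $F_m$ be the sum of the terms of (\ref{expan}) with $j\leq m$. These functions are smooth and converge to $F$. By (\ref{ss}) and (\ref{star}), $\|F_m\|\leq C\|r\|$. Hence $\|F\|\leq C\|r\|$.
\end{pf}

\begin{theorem}\label{main2}
Fix a basis as in Theorem \ref{basis}, and let $\alpha\in\RR$ and $0<p,q\leq\infty$. Then the map
\[
r\longmapsto\sum_{j=0}^\infty\sum_k\mu(E^j_k)\,r_{j,k}\,\varphi^j_k
\]
is an isomorphism of $b_p^{\alpha q}$ onto $B_p^{\alpha q}$, with inverse $F\mapsto(\langle F,\varphi^j_k\rangle)$. The series converges in the sense of distributions. If $q<\infty$, it converges unconditionally in $B_p^{\alpha q}$, so that $\{\psi^j_k\}$ is an unconditional basis. If $p<\infty$, the same holds for $f_p^{\alpha q}$ and $F_p^{\alpha q}$.
\end{theorem}

\begin{pf}
A sequence of finite quasi-norm satisfies $|r_{j,k}|\leq Ca^{j(n/p-\alpha)}$. The series therefore converges to a distribution whose coefficients are the $r_{j,k}$, and the first assertion follows from Theorem \ref{main1}. If $q<\infty$, the part of $r$ with $j>m$ tends to $0$ in quasi-norm as $m\to\infty$, by dominated convergence. Each level is finite, and the quasi-norm does not increase when terms are deleted. This gives unconditional convergence.
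\end{pf}

Omitting the constant function $\psi^0_1$ gives the same results for the spaces $\{F\in B_p^{\alpha q}:F1=0\}$ considered in \cite{gm3}.

We now show that Theorem \ref{basis} is sharp. Since $B_1^{01}$ embeds in $L^1$, any orthonormal basis satisfying (ii) and the conclusion of Theorem \ref{main1} has $\|\psi^j_k\|_1\leq Ca^{-jn/2}$. This bound alone limits both kinds of localization.

\begin{proposition}\label{sharp}
Let $\lambda_i\to\infty$ and $0\leq s_i\leq\lambda_i$. Suppose that $\psi_i\in\HH([s_i,\lambda_i])$, $\|\psi_i\|_2=1$ and $\|\psi_i\|_1\leq C\lambda_i^{-n/2}$. Then:\\
(a) $\limsup s_i/\lambda_i<1$.\\
(b) If $\omega\geq0$ is nondecreasing, and $|\psi_i(x)|\leq C\lambda_i^{n/2}e^{-\omega(\lambda_id(x,x_i))}$ for some points $x_i$, then $\omega$ satisfies (\ref{ingham}).
\end{proposition}

\begin{pf}
Since $1\leq\|\psi_i\|_1\|\psi_i\|_\infty$, there are points $y_i$ with $|\psi_i(y_i)|\geq c\lambda_i^{n/2}$. By the Cauchy--Schwarz inequality and (\ref{weyl}), $|\psi_i(y_i)|^2\leq c_n(\lambda_i^n-s_i^n)+o(\lambda_i^n)$ as $i\to\infty$. This proves (a).

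In (b) we may assume that $\omega$ is unbounded. Then $\lambda_id(x_i,y_i)\leq C'$ for some $C'$. Identify each $T_{y_i}\M$ isometrically with $\RR^n$, and put
\[
h_i(v)=\lambda_i^{-n/2}\psi_i(\exp_{y_i}(v/\lambda_i)).
\]
By (\ref{bern}), a subsequence converges with all derivatives, locally uniformly, to a function $h$. We have $h(0)\neq0$, and $|h(v)|\leq Ce^{-\omega(|v|-C')}$ for $|v|\geq C'$.

The dilated metrics converge smoothly on compact sets to the Euclidean metric. Hence, for every $m\geq0$,
\[
\|\Delta_{\RR^n}^mh\|_2\leq\sup_i\|(\lambda_i^{-2}\Delta)^m\psi_i\|_2\leq1,
\]
and so $\hat h$ is supported in the unit ball. Thus $H(t)=h(t,0,\ldots,0)$ is a nonzero entire function of exponential type, bounded on $\RR$. For such a function, $\int|\log|H(t)||(1+t^2)^{-1}dt<\infty$ (\cite{koosis}, Chapter III). This gives (\ref{ingham}).
\end{pf}

\section{Dirichlet Spaces}\label{secdir}

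Cells and the Weyl law served only to make the bands narrow. If wide bands are acceptable, Lemmas \ref{dilate} and \ref{exchange} can be used with $X_1$ empty, and they then apply in the setting of \cite{ckp} and \cite{kp}.

In this section, $\M$ is a connected, locally compact metric space with more than one point, and $\mu$ is a doubling Radon measure. Put $v_\lambda(x)=\mu(B(x,1/\lambda))$. Let $\Delta\geq0$ be a self-adjoint operator on $L^2(\mu)$ which preserves real functions. Put $D=\sqrt\Delta$, and let $\HH(I)$ denote the spectral subspaces of $D$. We assume that the heat kernel $p_t$ has integral $1$ in each variable. We also assume that, for some $\theta>0$,
\[
|p_t(x,y)|+\frac{|p_t(x,y)-p_t(x',y)|}{(\lambda d(x,x'))^\theta}\leq
\frac{Ce^{-c(\lambda d(x,y))^2}}{\sqrt{v_\lambda(x)v_\lambda(y)}}
\]
whenever $t=\lambda^{-2}\leq1$ and $0<d(x,x')\leq1/\lambda$. Examples include complete manifolds of nonnegative Ricci curvature, and sublaplacians on Lie groups of polynomial growth.

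We take two facts from Sections 2 and 3 of \cite{kp}.
\begin{itemize}
\item There is a $\zeta>0$ such that, for $t\geq1$ and $\lambda>3/\diam\M$,
\begin{equation}\label{reverse}
v_{t\lambda}(x)\leq Ct^{-\zeta}v_\lambda(x).
\end{equation}
\item For each $0<\gamma<1$ there is a real $\chi$ with $|\chi|\leq1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with the following property. For $\lambda\geq1$, the kernel $k_\lambda$ of $\chi(D/\lambda)$ has integral $1$ in each variable, and for $0<d(x,x')\leq1/\lambda$,
\begin{equation}\label{kpker}
|k_\lambda(x,y)|+\frac{|k_\lambda(x,y)-k_\lambda(x',y)|}{(\lambda d(x,x'))^\theta}\leq
\frac{Ce^{-\kappa(\lambda d(x,y))^\gamma}}{\sqrt{v_\lambda(x)v_\lambda(y)}} .
\end{equation}
\end{itemize}

\begin{theorem}\label{dirichlet}
Let $0<\gamma<1$. There is a $b>0$ such that the following holds for every sufficiently large $a$. Let $\emptyset=\Xi_0\subseteq\Xi_1\subseteq\Xi_2\subseteq\cdots$, where $\Xi_j$ is a maximal $ba^{-j}$-separated set for $j\geq1$. Then $L^2(\mu)$ has an orthonormal basis $\{\psi^j_\xi:j\geq1,\ \xi\in\Xi_j\setminus\Xi_{j-1}\}$ with $\psi^1_\xi\in\HH([0,a^2])$, with $\psi^j_\xi\in\HH([a^{j-1},a^{j+1}])$ for $j\geq2$, and with
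\[
|\psi^j_\xi(x)|\leq C\mu(B(x,a^{-j}))^{-1/2}e^{-\kappa(a^jd(x,\xi))^\gamma}
\]
for some $C,\kappa>0$.
\end{theorem}

\begin{pf}
We may assume $\gamma\geq1/2$, and we take $\omega(t)=t^\gamma$. Give $\M_\lambda$ the measure $d\mu/v_\lambda$, and identify $F\in L^2(\mu)$ with $v_\lambda^{1/2}F\in L^2(\M_\lambda)$. By doubling, $\M_\lambda$ and all $b/\lambda$-separated sets are index spaces, with $n$ now a doubling exponent. Lemmas \ref{algebra}, \ref{dilate} and \ref{exchange} used neither smoothness nor the finiteness of the index sets, so they remain valid.

Let $\lambda>\max(1,3/\diam\M)$, let $b\leq1/4$, and put $r=b/\lambda$. Let $\Xi$ be a maximal $r$-separated set. Partition $\M$ into measurable sets $Q_\xi$, $\xi\in\Xi$, with $B(\xi,r/2)\subseteq Q_\xi\subseteq B(\xi,r)$. Let $Z$ have the columns $\mu(Q_\xi)^{-1/2}1_{Q_\xi}$. By (\ref{kpker}) and Schur's test,
\[
\|\chi(D/\lambda)(I-ZZ^*)\|+\|\chi(D/2\lambda)(I-ZZ^*)\|\leq Cb^\theta .
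\]
Fix $b$ so that the right side is at most $1/8$.

Since $\M$ is connected, for each $\xi$ there is a $\xi'$ with $d(\xi,\xi')=r/4$. Let $h_\xi$ be a linear combination of $(1-8d(\cdot,\xi)/r)_+$ and $(1-8d(\cdot,\xi')/r)_+$ with integral $0$ and norm $1$. It vanishes outside $Q_\xi$. By doubling, it is bounded by $C\mu(Q_\xi)^{-1/2}$, and its Lipschitz constant is at most $C\mu(Q_\xi)^{-1/2}/r$. Let $Z_3$ have the columns $h_\xi$. Then $Z$ and $Z_3$ are localized isometries, and $Z^*Z_3=0$. In particular $\|\chi(D/2\lambda)Z_3\|\leq1/8$.

For $w\in\ell^2(\Xi)$, put $F=Z_3w$ and $F^\sharp=Z|w|$. Then
\[
|F(x)-F(y)|\leq Cr^{-1}d(x,y)\,(F^\sharp(x)+F^\sharp(y)).
\]
For $K\geq4$, integrate this against $|k_{K\lambda}(x,y)|\,d\mu(y)$. The kernel has integral $1$, and by (\ref{kpker}) and doubling, $\int|k_{K\lambda}(x,y)|\,d(x,y)\,d\mu(y)\leq C/(K\lambda)$. Schur's test therefore gives
\[
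\|(I-\chi(D/K\lambda))Z_3\|\leq C/(Kb).
\]
Fix $K$ so that this is at most $1/8$. Lemma \ref{dilate} now applies, with $X_1$ empty, $A=\chi(D/\lambda)$ and $G=\chi(D/K\lambda)-\chi(D/2\lambda)$. It yields a localized isometry on $\ell^2(\Xi)$ whose range lies between $\HH([0,\lambda])$ and $\HH([0,2K\lambda])$.

Let $a>\max(2K,3/\diam\M)$. Let $\Phi_j$ be this isometry for $\lambda=a^j$ and $\Xi=\Xi_j$, with columns $\phi^j_\xi$ and range $V_j$. Its constants do not depend on $a$. The $V_j$ increase, and their union is dense. For $j\geq2$ put $U=\Phi_j^*\Phi_{j-1}$, a localized isometry at scale $a^j$. Let $R_2$ and $R_3$ be the inclusions of $\ell^2(\Xi_{j-1})$ and $\ell^2(\Xi_j\setminus\Xi_{j-1})$ in $\ell^2(\Xi_j)$. The entries of $U^*R_2$ are the numbers $\langle\phi^{j-1}_\xi,\phi^j_{\eta}\rangle$ with $\xi,\eta\in\Xi_{j-1}$. By (\ref{reverse}), they are bounded by
\[
C\int\Big(\frac{v_{a^j}(x)}{v_{a^{j-1}}(x)}\Big)^{1/2}
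e^{-\kappa\omega(a^{j-1}d(x,\xi))-\kappa\omega(a^jd(x,\eta))}\frac{d\mu(x)}{v_{a^j}(x)}
\leq Ca^{-\zeta/2}e^{-\kappa\omega(a^{j-1}d(\xi,\eta))/2},
\]
with $C$ and $\kappa$ independent of $a$. By Schur's test, $\|U^*R_2\|\leq1/4$ for large $a$.

Lemma \ref{exchange}, with $X_1$ empty, now gives a localized isometry $W$ on $\ell^2(\Xi_j\setminus\Xi_{j-1})$ such that $\Phi_jW$ has range $V_j\ominus V_{j-1}$. The columns of $\Phi_1$, together with those of the $\Phi_jW$ for $j\geq2$, form the required basis.
\end{pf}

\end{document}
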